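# An elementary proof that Eisenstein series are $L^p$ eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Weber proved that, on a finite-volume locally symmetric space of rank one, the Eisenstein series with parameter in an explicit strip are eigenfunctions of the $L^p$ Laplacian for $1<p<2$. Their proof rests on the constant term formula, the rapid decay theorem for automorphic forms, and Strichartz's uniqueness theorem for the heat equation. We give a short proof that uses none of these. We bound the series for large parameter by counting disjoint balls, and then reach all parameters by a power series argument and a parity argument. The proof also covers $p=1$.

## 1. Introduction

### 1.1 Setting

Let $M=\Gamma\backslash X$ be a locally symmetric space of rank one in the sense of [JW1, §2.2]. Thus $M$ has finite volume, and its ends are cusps attached to rank one $\Gamma$-cuspidal parabolic subgroups $P_1,\dots,P_k$. The symmetric space $X$ may have any rank, and $\Gamma$ need not be arithmetic.

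Write $\Delta=-\operatorname{div}\operatorname{grad}$ and $\Gamma_j=\Gamma\cap P_j$. Let $N_j$ be the unipotent radical of $P_j$, and let $X_j\subset X$ be its boundary symmetric space. Let $\rho=\|\rho_{P_j}\|>0$ be the norm of the half-sum of the positive roots, which does not depend on $j$. We use the standard description of the cusps ([JW1, §2.2], [BJ], [Mü1]).

**(G1)** Each $x\in X$ is uniquely $n a_y z$, with $n\in N_j$, $z=z_j(x)\in X_j$, and $a_y$ in the split component of $P_j$, parametrized by the height $y=y_j(x)\in\mathbb R$. The $y$-lines have unit speed, $|\nabla y|=1$, and the volume element is $e^{-2\rho y}\,dn\,dy\,dz$. As $y\to+\infty$, we have $a_y^{-1}na_y\to1$ locally uniformly in $n$. On $N_j$-invariant functions,
$$\Delta=-\partial_y^2+2\rho\,\partial_y+\Delta_{X_j}.\tag{1}$$

**(G2)** The group $\Gamma_j$ preserves $y_j$. The quotient $(\Gamma\cap N_j)\backslash N_j$ is compact, and the quotient $B_j$ of $X_j$ by the induced action of $\Gamma_j$ is a compact orbifold, possibly a point.

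**(G3)** After shifting each $y_j$ by a constant, put $H_j=\{y_j>0\}$. The horoballs $\gamma^{-1}H_j$, for $1\le j\le k$ and $\gamma\in\Gamma_j\backslash\Gamma$, are pairwise disjoint. The manifold $M$ is the union of a compact set and the cusps $\Gamma_j\backslash H_j$.

Choose any cusp and number it $1$. Let $\varphi\ne0$ satisfy $\Delta_{B_1}\varphi=\mu\varphi$, and put
$$e_s(x)=e^{(\rho+s)y_1(x)}\varphi(z_1(x)),\qquad E_s(x)=\sum_{\gamma\in\Gamma_1\backslash\Gamma}e_s(\gamma x),\qquad \lambda(s)=\mu+\rho^2-s^2 .$$
The series converges locally uniformly for $\operatorname{Re}s>\rho$. For other $s$, the Eisenstein series $E_s$ is defined by the Selberg–Langlands continuation ([La], [HC], [Mü2]): the map $s\mapsto E_s$ extends meromorphically to $\mathbb C$, with values in $C^\infty(M)$. Here $C^\infty(M)$ carries the topology of uniform convergence of derivatives on compact sets.

In the notation of [JW1], $E_s=E(P_1|\varphi,\Lambda)$ with $s=\Lambda(H^0)$. The shift in (G3) only multiplies $E_s$ by a nonvanishing exponential in $s$.

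Finally, let $-\Delta_p$ be the generator of the heat semigroup on $L^p(M)$. The operator $\Delta_p$ is closed. For $1\le p\le2$ it extends $\Delta_2$, because $L^2(M)$ embeds continuously in $L^p(M)$. In particular it equals $\Delta$ on $C_c^\infty(M)$.

### 1.2 The theorem

**Theorem.** *Let $1\le p<2$, and put $b_p=(2/p-1)\rho$. If $|\operatorname{Re}s|<b_p$ and $s$ is not a pole, then*
$$E_s\in\operatorname{dom}\Delta_p\qquad\text{and}\qquad \Delta_pE_s=(\mu+\rho^2-s^2)E_s .$$
*On this set of parameters, $s\mapsto E_s$ is holomorphic with values in $L^p(M)$, and $E_s\neq0$ if $s\ne0$.*

For $1<p<2$, the displayed assertion is the main theorem of Ji and Weber [JW1, Theorem 3.1]. At $s=0$ an Eisenstein series can vanish identically, so there "eigenfunction" means "element of the eigenspace".

### 1.3 Previous proofs, and what is new

The proof in [JW1] splits $E_s$ in each cusp into its constant term and a remainder. It then quotes three theorems.

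1. **The constant term formula.** This expresses the constant term through meromorphically continued scattering operators, and includes the fact that they preserve the eigenvalue $\mu$.
2. **Rapid decay of the remainder** [HC]. To apply this, one must also know that the continued series has moderate growth.
3. **Strichartz's $L^p$ uniqueness theorem** for the heat equation [St, Theorem 3.9]. This places $E_s$ in $\operatorname{dom}\Delta_p$, and requires $p>1$.

The later paper [JW2] treats arithmetic quotients of higher rank. It keeps the first and third inputs and replaces the second by the growth estimate [MW, Lemma I.4.1]. These are the only proofs I know of.

We keep the splitting and remove all three inputs.

| Input in [JW1] | Replacement here |
|---|---|
| Moderate growth and rapid decay | A ball count, and one inequality summed over Taylor coefficients (Steps 1 and 2) |
| Constant term formula and scattering operators | The square of a meromorphic function has no simple zero (Step 3) |
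| Strichartz's theorem | A cutoff function (Step 4) |

We do not use the functional equation, the Bruhat decomposition, or the spectral decomposition of $L^2(M)$. The only fact about Eisenstein series that we assume is the existence of $E_s$, which is needed to state the theorem. We use it only on compact subsets of $M$, and in that form it carries no growth information. For example, $\exp(-se^y)$ is entire in $s$ and bounded for $\operatorname{Re}s\ge0$, but grows doubly exponentially for $\operatorname{Re}s<0$.

The contribution is this proof, in particular the passage from large $\operatorname{Re}s$ to all $s$ in Steps 2 and 3. Counting by packing and cutting off at infinity are classical. So is the idea that a function with mean zero on small fibres is controlled by its derivatives, which underlies both [HC] and [CdV]. The case $p=1$, left out in [JW1], needs no extra work here. It could also be obtained from their argument using Li's $L^1$ uniqueness theorem [Li].

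## 2. Proof of the theorem

We regard functions on $M$ as $\Gamma$-invariant functions on $X$. The only elliptic estimate we need is the interior gradient bound
$$|\nabla u(x)|\le C_0\sup_{B(x,1)}\bigl(|u|+|\Delta u|\bigr)\qquad(u\in C^\infty(X)).\tag{2}$$
It follows from [GT, Theorem 9.11] and Sobolev embedding. The constant does not depend on $x$, because $X$ is homogeneous.

By (1), $\Delta e_s=\lambda(s)e_s$. Summing over $\gamma$ in the sense of distributions and applying the identity theorem, we get
$$\Delta E_s=\lambda(s)E_s\quad\text{away from the poles.}\tag{3}$$

In Steps 1–3, fix a cusp $j$, and write $y,N,B,H$ for $y_j,N_j,B_j,H_j$. For a smooth $\Gamma_j$-invariant function $u$ on $X$, put
$$\|u\|=\sup_H|u|,\qquad \Pi u(x)=\int_{(\Gamma\cap N)\backslash N}u(nx)\,dn,$$
where $dn$ has total mass one. The function $\Pi u$ is invariant under $N$ and $\Gamma_j$, so it is a function on $\mathbb R\times B$. Since $\Pi$ is an average over isometries preserving $H$, it commutes with $\Delta$ and satisfies $\|\Pi u\|\le\|u\|$.

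### Step 1. A bound for large $\operatorname{Re}s$

*There are constants $\kappa$ and $C$ such that, with $\delta_{j1}$ the Kronecker delta,*
$$\|E_s-\delta_{j1}e_s\|\le C\qquad\text{for }\operatorname{Re}s\ge\kappa .\tag{4}$$

Choose $\kappa>\rho$ so that balls of radius $R$ in $X$ have volume $O(e^{\kappa R})$. Let $x\in H$. By (G3), $E_s(x)-\delta_{j1}e_s(x)$ is the sum of the terms $e_s(\gamma x)$ with $y_1(\gamma x)\le0$.

If $-R\le y_1(\gamma x)\le0$, follow the $y_1$-line from $\gamma x$ up to height $1$. The open unit ball about the endpoint lies in $H_1\cap B(\gamma x,R+2)$. Hence $\gamma^{-1}H_1\cap B(x,R+2)$ contains a unit ball. By (G3) these balls are disjoint for distinct cosets. So there are $O(e^{\kappa R})$ such cosets, uniformly in $x$.

Grouping the terms according to $-m-1<y_1(\gamma x)\le-m$, we bound the sum by a constant times
$$\sum_{m\ge0}e^{\kappa(m+1)}e^{-(\rho+\kappa)m}<\infty .$$

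### Step 2. The remainder is bounded for every $s$

*Away from the poles, $\|E_s-\Pi E_s\|$ is finite and locally bounded in $s$.*

By (G1),
$$d(na_yz,\,n'a_yz)=d\bigl(z,\,a_y^{-1}n^{-1}n'a_y\,z\bigr)\longrightarrow0\qquad(y\to\infty),$$
uniformly for $n,n',z$ in compact sets. So by (G2), the $N$-orbits at height at least $T$ have diameter at most $\varepsilon_T$ in $\Gamma_j\backslash X$, where $\varepsilon_T\to0$ as $T\to\infty$.

If $\Pi u=0$, then $|u(x)|$ is at most the oscillation of $u$ on $Nx$. For $y(x)\ge T$, bound this oscillation by the mean value theorem and (2). For $T\geq 3$ with $\varepsilon_T\le1$, all the balls involved lie in $H$, and we obtain
$$\|u\|\le\sup_{0\le y\le T}|u|+C_0\varepsilon_T\bigl(\|u\|+\|\Delta u\|\bigr).\tag{5}$$
We can absorb the last term only if it is already known to be finite. For this reason we apply (5) to Taylor coefficients taken at a point where (4) holds.

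Fix $r>1$ and write $s=\kappa+1+rw$. Let $q(s)$ be a polynomial whose zeros are exactly the poles of $E_s$ in the disc $|w|\le1$, with multiplicity. On a neighbourhood of this disc, expand
$$q(s)(E_s-\Pi E_s)=\sum_{m\ge0}u_mw^m,\qquad \lambda(s)=\ell_0+\ell_1w+\ell_2w^2 .$$
Then $\Pi u_m=0$. With $u_{-1}=u_{-2}=0$, equation (3) gives
$$\Delta u_m=\ell_0u_m+\ell_1u_{m-1}+\ell_2u_{m-2}.$$
Put $L=|\ell_0|+|\ell_1|+|\ell_2|$, and fix $T$ so large that (5) holds and $C_0\varepsilon_T(1+L)\le\frac12$. Cauchy's estimates give two facts.

* Each $\|u_m\|$ is finite. Indeed, on the circle $|w|=1/r$ we have $\operatorname{Re}s\ge\kappa$. Since $\delta_{j1}e_s$ is $N$-invariant, (4) gives $\|E_s-\Pi E_s\|\le2C$ there.
* The sum $K=\sum_m\sup_{0\le y\le T}|u_m|$ is finite. Indeed, the slab $0\le y\le T$ is compact modulo $\Gamma_j$, so we may use a circle of radius slightly greater than $1$.

Now sum (5) over $u_0,\dots,u_J$. The finite number $S_J=\sum_{m\le J}\|u_m\|$ satisfies
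$$S_J\le K+C_0\varepsilon_T(1+L)S_J\le K+\tfrac12S_J .$$
Hence $\sum_m\|u_m\|\le2K$, and so $|q(s)|\,\|E_s-\Pi E_s\|\le2K$ throughout the disc. Since $r$ is arbitrary, the claim follows.

### Step 3. The constant term

Put $F_s=e^{-\rho y}\,\Pi E_s$, and let a prime denote $\partial_y$. *We claim that $F_s''=s^2F_s$.*

By (1) and (3),
$$F_s''=(s^2+\Delta_B-\mu)F_s .$$
The eigenfunctions of the compact orbifold $B$ are complete in $L^2(B)$. So it suffices to show that
$$f(s,y)=\langle F_s(y,\cdot),\psi\rangle_{L^2(B)}$$
vanishes whenever $\Delta_B\psi=\nu\psi$ with $\nu\ne\mu$.

We have $f''=(s^2+\nu-\mu)f$. For large real $s$, (4) gives $f=O(e^{-\rho y})$ as $y\to\infty$; when $j=1$, this uses $\psi\perp\varphi$. Thus $f$ is a multiple of the decaying solution $\exp(-y\sqrt{s^2+\nu-\mu})$, and
$$(f')^2=(s^2+\nu-\mu)\,f^2 .$$
For fixed $y$, both sides are meromorphic in $s$, so this identity holds on $\mathbb C$. If $f(\cdot,y)\not\equiv0$, then $s^2+\nu-\mu=(f'/f)^2$ is the square of a meromorphic function. This is impossible, because its zeros are simple when $\nu\ne\mu$. Hence $f\equiv0$, which proves the claim.

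It follows that
$$F_s(y,z)=F_s(0,z)\cosh(sy)+F_s'(0,z)\int_0^y\cosh(st)\,dt .$$
Since $B$ is compact, this formula and Step 2 give
$$|E_s|\le C_s\,(1+y)\,e^{(\rho+|\operatorname{Re}s|)y}\quad\text{on }H,\tag{6}$$
where $C_s$ is locally bounded away from the poles.

### Step 4. Conclusion

By (2) and (3), a bound of the form (6) also holds for $|\nabla E_s|$ on $y\ge1$. The volume element in each cusp is $e^{-2\rho y}dy$ times a finite measure. The hypothesis $|\operatorname{Re}s|<b_p$ says exactly that
$$p(\rho+|\operatorname{Re}s|)<2\rho .$$
Therefore $E_s$ and $|\nabla E_s|$ belong to $L^p(M)$.

Choose a smooth $\eta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $m\ge1$, let $\eta_m\in C_c^\infty(M)$ equal $\eta(y_j-m)$ on the $j$th cusp and $1$ elsewhere. By (G1), $|\nabla\eta_m|$ and $\Delta\eta_m$ are uniformly bounded. They are supported at heights between $m$ and $m+1$. Dominated convergence gives, in $L^p(M)$,
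$$\eta_mE_s\to E_s,\qquad(\Delta-\lambda(s))(\eta_mE_s)=E_s\,\Delta\eta_m-2\,\nabla\eta_m\cdot\nabla E_s\to0 .$$
Since $\Delta_p$ is closed, $E_s\in\operatorname{dom}\Delta_p$ and $\Delta_pE_s=\lambda(s)E_s$. This proves the theorem of Ji and Weber, together with the case $p=1$.

It remains to check the two supplementary assertions. By (6), the convergence $\eta_mE_s\to E_s$ in $L^p$ is locally uniform in $s$, so the limit is holomorphic.

For nonvanishing, take $j=1$. For large real $s$, (4) and Step 3 show that $F_s-e^{sy}\varphi$ is a decaying solution of $F''=s^2F$. It is therefore annihilated by $\partial_y+s$, which gives
$$F_s'+sF_s=2s\,e^{sy}\varphi .$$
By the identity theorem this holds away from the poles. Hence $E_s\ne0$ for $s\neq0$. ∎

## 3. The consequence for heat dynamics

For completeness we deduce the dynamical theorem [JW1, Theorem 4.6], now including $p=1$. A semigroup is *subspace chaotic* if its restriction to some nonzero closed invariant subspace has a dense orbit and a dense set of periodic points.

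**Corollary.** *Let $c\in\mathbb R$ and $U(t)=e^{-t(\Delta_p-c)}$.*

*(a) If $1\le p<2$ and $c>\rho^2-b_p^2$, then $U$ is subspace chaotic.*

*(b) If $2\le p<\infty$, then $U$ is not subspace chaotic.*

*Proof.* (a) We follow the argument of [DSW] and [BM]. Take $\varphi=1$ and $\mu=0$. Let $\Omega$ be the strip $|\operatorname{Re}s|<b_p$ with the poles removed, and let $V\ne0$ be the closed span in $L^p(M)$ of the $E_s$ with $s\in\Omega$. By the theorem,
$$U(t)E_s=e^{t\omega(s)}E_s,\qquad\omega(s)=c-\rho^2+s^2 .$$
The function $\operatorname{Re}\omega$ is positive for real $s$ near $b_p$ and negative for large $|\operatorname{Im}s|$. Since $\Omega$ is connected and $\omega$ is an open map, each of the sets
$$\{\operatorname{Re}\omega<0\},\qquad\{\operatorname{Re}\omega>0\},\qquad\{\omega\in i\mathbb Q\}$$
has an accumulation point in $\Omega$. By the identity theorem and the Hahn–Banach theorem, the corresponding $E_s$ span dense subspaces $V_-,V_+,V_0$ of $V$. Every element of $V_0$ is periodic.

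Let $f\in V_-$, and let $g=\sum\alpha_iE_{s_i}\in V_+$ with $\operatorname{Re}\omega(s_i)>0$. Put $g_t=\sum\alpha_ie^{-t\omega(s_i)}E_{s_i}$. As $t\to\infty$,
$$f+g_t\to f,\qquad U(t)(f+g_t)=U(t)f+g\to g .$$
So for each nonempty open $O\subset V$, the vectors in $V$ whose orbit meets $O$ form a dense open set. Baire's theorem, applied to a countable base of $V$, gives a dense orbit.

(b) Suppose $U(t_0)f=f$ with $t_0>0$. Since $f\in L^p(M)\subset L^2(M)$, the spectral theorem shows that the spectral measure of $f$ for $\Delta_2$ is supported on
$$\{\lambda\in\mathbb R:e^{-t_0(\lambda-c)}=1\}=\{c\}.$$
Thus $f$ is fixed by every $U(t)$. If periodic points are dense in a closed invariant subspace $V\neq0$, then $U$ is the identity on $V$ and has no dense orbit there. ∎
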